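\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\conf}{Conf}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}

\title{Cohomology ring of cylindrical arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To each hyperplane $H_e$ of a real arrangement we attach a closed subset $Y_e$ of a topological space $X$.
Under one openness condition on circuits, we present the integral cohomology ring of the complement of the sets $Y_e\times H_e$: it is the Varchenko--Gel'fand ring with coefficients in the local cohomology of $X$.
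No smoothness, group structure or finiteness is required of $X$, and non-compact abelian arrangements are a special case.
As an application, we determine the cohomology ring of the ordered configuration spaces of $B\times\RR$ for every Hausdorff space $B$.
For oriented manifolds this solves the extension problem left by the 1978 computation of Cohen and Taylor.
For closed oriented manifolds the ring is a homotopy invariant, and from three points on the extension never splits.
\end{abstract}

\maketitle

\section{Introduction}

The cohomology rings of configuration spaces and of arrangement complements have been studied together since Arnold computed the ring of the braid arrangement \cite{Arnold69}.
Orlik and Solomon extended his presentation to all complex hyperplane arrangements \cite{OS80}.
Varchenko and Gel'fand found a real counterpart, in which Heaviside functions replace logarithmic forms \cite{VG87}.
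The toric case was treated in \cite{DCP05,CDDMP20}.

Arrangements in powers of $G=\RR^b\times(S^1)^a$ contain the real and the toric theories.
For $b\geq1$ their additive cohomology was described by Liu, Tran and Yoshinaga \cite{LTY21}.
Bazzocchi, Pagaria and Pismataro then obtained the ring, by transporting the Varchenko--Gel'fand relations from $\RR$ to $G$ \cite{BPP24}.
Their argument uses the group structure, through isogenies and deletion--restriction.

On the side of configuration spaces, Cohen and Taylor computed the cohomology of $\conf_n(B\times\RR^b)$, for a manifold $B$ and field coefficients, up to a filtration \cite{CT78}.
When $B$ is a torus, the ring itself is found in \cite[Section 7]{BPP24}, and for $b=1$ a correction to the Arnold relation appears.
Arabia \cite{Arabia16} and Petersen \cite{Petersen20} computed the compactly supported cohomology groups for a class of locally compact spaces that contains the products with $\RR$.
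Perturbed Arnold relations also occur in the real models of \cite{CILW24} for manifolds with boundary.
Configuration spaces of general products of manifolds are studied operadically in \cite{DHK19,HK22}.

We show that the phenomenon found in \cite{BPP24} depends only on the factor $\RR$.
Let $H_e$ be hyperplanes in a real affine space $V$ and let $Y_e$ be closed subsets of an arbitrary space $X$.
Assume that, for every circuit $C$ of hyperplanes with a common point and every $f\in C$, the set $\bigcap_{e\in C}Y_e$ is open in $\bigcap_{e\in C\setminus f}Y_e$.
The main result (Theorem \ref{thm:main}) presents the cohomology ring of
\[ (X\times V)\setminus\bigcup_e Y_e\times H_e \]
with arbitrary coefficients.
The generators are products of a Heaviside monomial with a local cohomology class of $X$, and the only relations are those of Varchenko and Gel'fand.
The idea that these relations govern other arrangements is due to \cite{BPP24}.
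It also appears in equivariant cohomology \cite{Moseley17,DBPW22}; see also \cite{DH24}.
What we add is the use of supports, which makes the geometry of $X$ irrelevant.

For an oriented $d$-manifold $B$ with diagonal class $\delta$, the ring $H^*(\conf_n(B\times\RR))$ turns out to be generated over $H^*(B^n)$ by classes $\omega_{ij}$ of degree $d$.
Each is killed by the kernel of the restriction to the diagonal $x_i=x_j$, and the remaining relations are
\[ \omega_{ij}^2=\delta_{ij}\omega_{ij},\qquad
\omega_{ij}\omega_{jk}-\omega_{ij}\omega_{ik}-\omega_{ik}\omega_{jk}+\delta_{ij}\omega_{ik}=0 \]
(Theorem \ref{thm:manifold}).
If $B$ is closed, this ring and its cohomology operations depend only on the homotopy type of $B$ (Corollary \ref{cor:invariance}).
By contrast, the spaces $\conf_n(B)$ are not homotopy invariants \cite{LS05}; see \cite{AK04,Jourdan04,RS18} for earlier invariance results after stabilization.
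For closed connected $B$ and $n\geq3$, no change of generators over $H^*(B^n)$ removes the correction terms (Theorem \ref{thm:nonsplit}).

We do not settle the compact case $b=0$, which is the main problem left after \cite{BPP24}.
There our method gives an integral cochain model (Corollary \ref{cor:compact}), but neither a presentation nor a formula for the Betti numbers.
Rational models and integral chain complexes for that case are given in \cite{Bibby16} and \cite{GZ26}.

Section \ref{sec:def} fixes the notation.
In Section \ref{sec:classes} we construct the generators and prove the relations.
Section \ref{sec:les} contains a K\"unneth theorem that determines the additive structure, and Section \ref{sec:ring} contains the main theorem.
In Section \ref{sec:abelian} we compare it with \cite{BPP24}.
Section \ref{sec:conf} is devoted to configuration spaces.

\section{Definitions and notations}\label{sec:def}

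Cohomology is singular cohomology with coefficients in a commutative ring $\KK$, unless other coefficients are displayed.

Let $E=\{1,\dots,m\}$.
An \emph{arrangement} in a topological space $X$ is a family $(Y_e)_{e\in E}$ of closed subsets.
For $S\subseteq E$ and $x\in X$ we set
\[ Y_S=\bigcap_{e\in S}Y_e,\qquad E(x)=\{e\in E\mid x\in Y_e\},\qquad X_S=\{x\in X\mid E(x)=S\}, \]
with $Y_\emptyset=X$.
The non-empty sets $X_S$ are the \emph{strata}.
Each is closed in the open set $U_S=X\setminus\bigcup_{e\notin S}Y_e$.

Let $(H_e)_{e\in E}$ be an arrangement in a second space $N$, and put $N_S=N\setminus\bigcup_{e\in S}H_e$.
We study the space
\[ M=(X\times N)\setminus\bigcup_{e\in E}Y_e\times H_e, \]
with its projections $\pi\colon M\to X$ and $q\colon M\to N$.
The fibre of $\pi$ over $x$ is $N_{E(x)}$.

The arrangement $(Y_e\times H_e)_{e\in E}$ is \emph{cylindrical} if $N=V$ is a finite-dimensional real affine space and $H_e$ is the zero set of a non-constant affine function $\ell_e$.
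Different indices may give the same hyperplane.
For the rest of this section we consider this case.

A set $T\subseteq E$ is \emph{independent} if the linear parts of the $\ell_e$, $e\in T$, are linearly independent.
A \emph{circuit} is a minimal dependent set, and it is \emph{central} if its hyperplanes have a common point.
For a circuit $C$, choose non-zero real numbers $\lambda_e$ such that $\sum_{e\in C}\lambda_e\ell_e$ is a constant $\leq0$, and put $C^\pm=\{e\in C\mid\pm\lambda_e>0\}$.
We call $C=C^+\sqcup C^-$ an \emph{oriented circuit}.
A central circuit has two opposite orientations, and any other circuit has one.

The \emph{Heaviside function} $w_e\in H^0(N_{\{e\}};\ZZ)$ equals $1$ where $\ell_e>0$ and $0$ where $\ell_e<0$.
We write $w_T=\prod_{e\in T}w_e$, and regard it as a function on $N_S$ for every $S\supseteq T$.
Let $C\subseteq T$ be an oriented circuit.
The sum $\sum\lambda_e\ell_e$ is never positive, so $w_{T\setminus C^-}\prod_{e\in C^-}(w_e-1)$ vanishes.
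That is,
\begin{equation}\label{eq:VG}
\sum_{K\subseteq C^-}(-1)^{|K|}w_{T\setminus K}=0\quad\text{on }N_T.
\end{equation}

An element $f\notin T$ is \emph{active} for an independent set $T$ if $T\cup f$ contains a central circuit whose least element is $f$.
We say that $T$ is \emph{nbc in $S$} if $T\subseteq S$, $T$ is independent, and no element of $S$ is active for $T$.

\begin{theorem}[\cite{VG87}]\label{thm:VG}
For every $S\subseteq E$, the monomials $w_T$ with $T$ nbc in $S$ form a basis of $H^0(N_S;\ZZ)$.
\end{theorem}

Repeated hyperplanes do not affect this statement.
They form central circuits of size two, so only the first copy in $S$ can belong to an nbc set.

\begin{definition}
A cylindrical arrangement is \emph{admissible} if $Y_C$ is open in $Y_{C\setminus f}$ for every central circuit $C$ and every $f\in C$.
\end{definition}

For an independent set $T$ we define
\[ Z_T=\{x\in X\mid T\text{ is nbc in }E(x)\}=Y_T\setminus\bigcup_{f\text{ active for }T}Y_f. \]
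It is a union of strata.

\begin{lemma}\label{lem:clopen}
Suppose that the arrangement is admissible and that $T$ is independent.
Then $Y_T$ is a finite disjoint union of closed sets, one of which is $Z_T$, while each of the others is contained in $Y_{T\cup f}$ for some active $f$.
In particular $Z_T$ is closed in $X$.
\end{lemma}
\begin{proof}
Let $f_1,\dots,f_s$ be the active elements and let $C_i\subseteq T\cup f_i$ be the corresponding circuits.
Since $Y_T\subseteq Y_{C_i\setminus f_i}$, the closed set $Y_{T\cup f_i}=Y_T\cap Y_{C_i}$ is open in $Y_T$.
Hence $Z_T$ and the sets $Y_{T\cup f_i}\setminus\bigcup_{j<i}Y_{f_j}$ are open and closed in $Y_T$, and they partition it.
\end{proof}

\section{Heaviside classes with supports}\label{sec:classes}

For a locally closed subset $W\subseteq X$, the \emph{local cohomology} $H^*_W(X)$ is $H^*(U,U\setminus W)$, where $U$ is any open set in which $W$ is closed.
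By excision it does not depend on $U$.
We use the following standard properties (see \cite{Hatcher02}).
\begin{enumerate}[label=(P\arabic*)]
\item\label{P:pull} (Pullback) A continuous map $g\colon X'\to X$ induces $g^*\colon H^*_W(X)\to H^*_{g^{-1}W}(X')$.
\item\label{P:les} (Exact sequence) If $W'$ is closed in $W$, the triple $(U,U\setminus W',U\setminus W)$ gives an exact sequence
\[ \cdots\to H^k_{W'}(X)\to H^k_W(X)\to H^k_{W\setminus W'}(X)\to H^{k+1}_{W'}(X)\to\cdots. \]
We call its first map \emph{enlargement of supports}.
The sequence is natural under pullback.
If $W_0$ is closed in $W$, enlargement maps the sequence of $W_0\cap W'\subseteq W_0$ to that of $W'\subseteq W$.
\item\label{P:sum} (Additivity) If $W$ is a finite disjoint union of relatively closed sets $W_i$, then $H^*_W(X)=\bigoplus_iH^*_{W_i}(X)$.
\item\label{P:cup} (Products) There is a cup product $H^*_W(X)\otimes H^*_{W'}(X)\to H^*_{W\cap W'}(X)$, compatible with pullback and enlargement.
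In particular $H^*_W(X)$ is a right module over $H^*(O;\ZZ)$ for every open $O\supseteq W$, and the maps in \ref{P:les} are linear for this structure.
\item\label{P:kun} (K\"unneth) If $H_*(F;\ZZ)$ is free of finite total rank, the cross product $H^*_W(X)\otimes_\ZZ H^*(F;\ZZ)\to H^*_{W\times F}(X\times F)$ is an isomorphism.
\end{enumerate}

Let $N$ be arbitrary for the moment.
If $Z\subseteq Y_T$, then $\pi^{-1}Z$ lies in the open subset $q^{-1}N_T$ of $M$.
So a class on $N_T$, which need not extend to $M$, can be multiplied by a class supported over $Z$.

\begin{definition}
Let $Z\subseteq Y_T$ be locally closed, $\alpha\in H^*_Z(X)$ and $\beta\in H^*(N_T;\ZZ)$.
We set
\[ \alpha\boxtimes\beta=\pi^*\alpha\smile q^*\beta\in H^*_{\pi^{-1}Z}(M). \]
If $Z$ is closed in $X$, we denote by $[\alpha\boxtimes\beta]$ its image in $H^*(M)$.
\end{definition}

\begin{lemma}\label{lem:rules}
Let $\alpha\in H^*_{Y_T}(X)$.
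\begin{enumerate}
\item Let $S\subseteq T$, let $\beta\in H^*(N_S;\ZZ)$, and let $\bar\alpha\in H^*_{Y_S}(X)$ be the enlargement of $\alpha$.
Then $[\bar\alpha\boxtimes\beta]=[\alpha\boxtimes\beta|_{N_T}]$.
\item For homogeneous $\beta\in H^*(N_T;\ZZ)$, $\alpha'\in H^*_{Y_{T'}}(X)$ and $\beta'\in H^*(N_{T'};\ZZ)$,
\[ [\alpha\boxtimes\beta]\,[\alpha'\boxtimes\beta']=(-1)^{|\beta||\alpha'|}[\alpha\alpha'\boxtimes\beta\beta'], \]
where $\alpha\alpha'\in H^*_{Y_{T\cup T'}}(X)$ and $\beta\beta'\in H^*(N_{T\cup T'};\ZZ)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Enlargement from $\pi^{-1}Y_T$ to $\pi^{-1}Y_S$ sends $\pi^*\alpha$ to $\pi^*\bar\alpha$ and is linear over $H^*(q^{-1}N_S;\ZZ)$.
This proves (1).
In (2), the left-hand side is the image of the product of $\alpha\boxtimes\beta$ and $\alpha'\boxtimes\beta'$, which is supported on $\pi^{-1}Y_{T\cup T'}$.
We may compute this product in the open set $q^{-1}N_{T\cup T'}$.
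There all four factors are defined, and the formula follows from graded commutativity.
\end{proof}

From now on we use the same letter for a class and for its enlargements.

\begin{lemma}\label{lem:relation}
Consider a cylindrical arrangement, an oriented circuit $C\subseteq T$ and a class $\alpha\in H^*_{Y_T}(X)$.
Then
\[ \sum_{K\subseteq C^-}(-1)^{|K|}[\alpha\boxtimes w_{T\setminus K}]=0\quad\text{in }H^*(M). \]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:rules}(1) the sum equals $[\alpha\boxtimes\beta]$, where $\beta\in H^0(N_T;\ZZ)$ is the left-hand side of \eqref{eq:VG}.
\end{proof}

\section{The long exact sequence of the stratification}\label{sec:les}

In this section $N$ is again arbitrary.
We prove a K\"unneth theorem for $\pi$, whose fibres change from one stratum to another.

\begin{definition}
Suppose that $H_*(N_{E(x)};\ZZ)$ is free of finite total rank for all $x\in X$.
An \emph{adapted basis} is a finite family $(T_j,Z_j,\beta_j)_{j\in J}$ such that:
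\begin{itemize}
\item $T_j\subseteq E$, and $\beta_j\in H^*(N_{T_j};\ZZ)$ is homogeneous;
\item $Z_j\subseteq Y_{T_j}$ is closed in $X$ and is a union of strata;
\item for every $x\in X$, the restrictions of the $\beta_j$ with $x\in Z_j$ form a basis of $H^*(N_{E(x)};\ZZ)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:kunneth}
For every adapted basis, the map
\[ \bigoplus_{j\in J}H^{*-|\beta_j|}_{Z_j}(X)\to H^*(M),\qquad(\alpha_j)_j\mapsto\sum_j[\alpha_j\boxtimes\beta_j], \]
is an isomorphism.
\end{theorem}
\begin{proof}
Let $W\subseteq X$ be a locally closed union of strata.
Each $Z_j\cap W$ is closed in $W$.
So the operations $\alpha\mapsto\alpha\boxtimes\beta_j$, followed by enlargement, define a map
\[ \Psi_W\colon\bigoplus_{j\in J}H^{*-|\beta_j|}_{Z_j\cap W}(X)\to H^*_{\pi^{-1}W}(M). \]
We show that $\Psi_W$ is bijective by induction on the number of strata in $W$.
The theorem is the case $W=X$.

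Let $W=X_S$ be a single stratum.
Then $\pi^{-1}W=W\times N_S$, and this set is closed in the open subset $U_S\times N_S$ of $M$.
By \ref{P:kun},
\[ H^*_{\pi^{-1}W}(M)=H^*_{W\times N_S}(U_S\times N_S)\cong H^*_W(X)\otimes_\ZZ H^*(N_S;\ZZ). \]
Each $Z_j\cap W$ is either $W$ or empty, and under this identification $\Psi_W$ sends $(\alpha_j)$ to $\sum_{Z_j\supseteq W}\alpha_j\otimes\beta_j|_{N_S}$.
These $\beta_j|_{N_S}$ form a basis, so $\Psi_W$ is bijective.

If $W$ contains several strata, choose $X_S\subseteq W$ with $S$ maximal under inclusion.
Then $W'=X_S=W\cap Y_S$ is closed in $W$.
By \ref{P:les} and \ref{P:cup}, the maps $\Psi_{W'}$, $\Psi_W$ and $\Psi_{W\setminus W'}$ form a morphism of long exact sequences.
Its source is the sum of the sequences of $Z_j\cap W'\subseteq Z_j\cap W$, and its target is the sequence of $\pi^{-1}W'\subseteq\pi^{-1}W$.
We conclude by the induction hypothesis and the five lemma.
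\end{proof}

\begin{corollary}\label{cor:additive}
For an admissible cylindrical arrangement, the maps $\alpha\mapsto[\alpha\boxtimes w_T]$ give an isomorphism
\[ \bigoplus_{T\text{ independent}}H^*_{Z_T}(X)\cong H^*(M). \]
\end{corollary}
\begin{proof}
Each $N_S$ is a finite disjoint union of open convex sets.
The triples $(T,Z_T,w_T)$ form an adapted basis by Theorem \ref{thm:VG} and Lemma \ref{lem:clopen}.
\end{proof}

\begin{remark}
Theorem \ref{thm:kunneth} also applies when the $H_e$ are complex hyperplanes.
One defines admissibility and the sets $Z_T$ in the same way, and replaces $w_T$ by the nbc monomials of the Orlik--Solomon algebra \cite{OT92}.
Products are then given by Lemma \ref{lem:rules}.
\end{remark}

\section{The cohomology ring}\label{sec:ring}

\begin{definition}
Given a cylindrical arrangement, let
\[ R=\bigoplus_{T\subseteq E}H^*_{Y_T}(X)\,u_T, \]
where the $u_T$ are formal symbols of degree zero.
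We make $R$ a graded ring by
\[ (\alpha u_T)(\alpha'u_{T'})=(\alpha\smile\alpha')\,u_{T\cup T'}. \]
\end{definition}

\begin{theorem}\label{thm:main}
Let $(Y_e\times H_e)_{e\in E}$ be an admissible cylindrical arrangement in $X\times V$, where $X$ is any topological space.
The map $\alpha u_T\mapsto[\alpha\boxtimes w_T]$ is a surjective ring homomorphism $\Phi\colon R\to H^*(M)$.
Its kernel is additively generated by the elements
\begin{equation}\label{eq:main}
\sum_{K\subseteq C^-}(-1)^{|K|}\alpha\,u_{T\setminus K},
\end{equation}
where $C=C^+\sqcup C^-$ is an oriented circuit, $C\subseteq T\subseteq E$ and $\alpha\in H^*_{Y_T}(X)$.
\end{theorem}
\begin{proof}
Since $w_Tw_{T'}=w_{T\cup T'}$, Lemma \ref{lem:rules}(2) shows that $\Phi$ is a ring homomorphism.
Let $I$ be the subgroup generated by the elements \eqref{eq:main}.
By Lemma \ref{lem:relation}, $I\subseteq\ker\Phi$.
By Lemma \ref{lem:clopen} and \ref{P:sum},
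\[ R_0=\bigoplus_{T\text{ independent}}H^*_{Z_T}(X)\,u_T \]
is a subgroup of $R$, and $\Phi$ maps it bijectively onto $H^*(M)$ by Corollary \ref{cor:additive}.
It therefore suffices to prove that $R=R_0+I$.

We show that $\alpha u_T\in R_0+I$ by induction on the pair $(|T|,\sum_{e\in T}e)$, in lexicographic order.
If $T$ is dependent, it contains an oriented circuit.
Modulo \eqref{eq:main}, the element $\alpha u_T$ is then a sum of terms indexed by proper subsets of $T$.

Let $T$ be independent.
By Lemma \ref{lem:clopen} and \ref{P:sum}, we may assume that $\alpha$ comes from $H^*_{Z_T}(X)$ or from $H^*_{Y_{T\cup f}}(X)$ for an active element $f$.
In the first case $\alpha u_T\in R_0$.
In the second, let $C\subseteq T\cup f$ be the central circuit with least element $f$.
Both orientations of $C$ are available, and the difference of the two corresponding elements \eqref{eq:main} is
\begin{equation}\label{eq:difference}
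\sum_{\emptyset\neq K\subseteq C^-}(-1)^{|K|}\alpha\,u_{(T\cup f)\setminus K}
-\sum_{\emptyset\neq K\subseteq C^+}(-1)^{|K|}\alpha\,u_{(T\cup f)\setminus K}\in I.
\end{equation}
The term with $K=\{f\}$ is $\pm\alpha u_T$.
In every other term either $|K|\geq2$, or $K=\{g\}$ with $g>f$.
In both cases $(T\cup f)\setminus K$ precedes $T$, and the induction hypothesis applies.
\end{proof}

\begin{example}
Admissibility cannot be dropped.
Take $X=V=\RR$, $\ell_1=\ell_2=t$, $Y_1=(-\infty,0]$ and $Y_2=[0,\infty)$.
Then $M=\RR\times(\RR\setminus0)$ has two components, whereas $R$ has rank one in degree zero.
\end{example}

Without admissibility there is still a description at the level of cochains.
It is a simplicial variant of Proudfoot's non-Hausdorff model for complexified arrangements \cite{Proudfoot07}.
In the next statement $E$ may be infinite, provided that the family $(H_e)$ is locally finite.

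For a singular simplex $\sigma$ of $X$, let $E(\sigma)$ be the set of $e$ such that the image of $\sigma$ meets $Y_e$.
Let $\mathcal{C}$ be the set of functions $\phi$ from the chambers of $(H_e)$ to $C^*(X)$ such that
\[ \phi(P)(\sigma)=\phi(P')(\sigma) \]
whenever no $H_e$ with $e\in E(\sigma)$ separates $P$ from $P'$.
With the pointwise differential and cup product, it is a differential graded algebra.

\begin{theorem}\label{thm:cochains}
For every cylindrical arrangement, $C^*(M)$ and $\mathcal{C}$ are joined by a natural zigzag of quasi-isomorphisms of differential graded algebras.
\end{theorem}
\begin{proof}
Let $D_{p,p'}$ be the set of pairs of singular simplices $\sigma\colon\Delta^p\to X$ and $\rho\colon\Delta^{p'}\to V$ such that $\sigma(\Delta^p)\times\rho(\Delta^{p'})\subseteq M$.
These sets form a bisimplicial set; let $D$ be its diagonal.
The set $M$ is open in $X\times V$.
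By the tube lemma, $D$ consists of the singular simplices of $M$ that lie in some open product $U\times O\subseteq M$.
Such products cover $M$, so $C^*(M)\to C^*(D)$ is a quasi-isomorphism \cite[Proposition 2.21]{Hatcher02}.

Let $Q$ be the simplicial set of pairs $(\sigma,P)$, where $P$ is a chamber of $(H_e)_{e\in E(\sigma)}$.
A face map replaces $\sigma$ by a face and $P$ by the chamber containing it.
Then $C^*(Q)=\mathcal{C}$.
For fixed $\sigma$, the simplices $\rho$ allowed above are those of $N_{E(\sigma)}$, whose components are convex.
Hence $D_{p,\bullet}\to Q_p$ is a weak equivalence for every $p$, with $Q_p$ discrete.
A levelwise weak equivalence of bisimplicial sets induces a weak equivalence of diagonals \cite[Chapter IV]{GJ99}.
So $\mathcal{C}\to C^*(D)$ is a quasi-isomorphism as well.
\end{proof}

\section{Relation with \texorpdfstring{\protect\cite{BPP24}}{[BPP24]}}\label{sec:abelian}

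Let $\Lambda$ be a lattice and $G=\RR^b\times(S^1)^a$.
An abelian arrangement consists of the sets $\chi_e^{-1}(g_e)\subseteq\Hom(\Lambda,G)$, where $\chi_e\in\Lambda$ is non-zero and $g_e\in G$.

Suppose that $b\geq1$ and $d=a+b-1\geq1$.
Write $G=G'\times\RR$ and $g_e=(g_e',t_e)$.
The arrangement is then cylindrical, with
\[ X=\Hom(\Lambda,G'),\quad Y_e=\chi_e^{-1}(g'_e),\quad V=\Hom(\Lambda,\RR),\quad\ell_e=\chi_e-t_e. \]
It is admissible.
Indeed, if $C$ is a circuit and $f\in C$, a non-zero multiple of $\chi_f$ is constant on $Y_{C\setminus f}$, so $\chi_f$ is locally constant there.

Let $T$ be independent.
A component $W$ of $Y_T$ is a coset of a direct factor of $X$, so $H^*(X)\to H^*(W)$ is onto.
The characters in $T$ coorient $W$ and determine a Thom class $\tau_{W,T}\in H^{d|T|}_W(X)$.
Put $\omega_{W,T}=[\tau_{W,T}\boxtimes w_T]$.
By the Thom isomorphism, Corollary \ref{cor:additive} becomes
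\[ H^*(M)=\bigoplus_{T}\ \bigoplus_{W\subseteq Z_T}H^*(W)\,\omega_{W,T}. \]

Now take $\KK=\ZZ$.
Let $S$ contain a unique circuit $C$, assume that $C$ is central, and let $Y$ be a cooriented component of $Y_S$.
For $\emptyset\neq K\subseteq C$, let $W_K$ be the component of $Y_{S\setminus K}$ containing $Y$.
The Thom class of $Y$ enlarges to $[Y]_K\,\tau_{W_K,S\setminus K}$, where $[Y]_K\in H^*(W_K)$ is dual to $Y$.
Relation \eqref{eq:difference} reads
\begin{equation}\label{eq:abelian}
\sum_{\emptyset\neq K\subseteq C^-}(-1)^{|K|}[Y]_K\,\omega_{W_K,S\setminus K}
=\sum_{\emptyset\neq K\subseteq C^+}(-1)^{|K|}[Y]_K\,\omega_{W_K,S\setminus K}.
\end{equation}

To compute $[Y]_K$, choose $i\in K$ and consider the map $(\chi_e)_{e\in K\setminus i}\colon W_K\to(G')^{K\setminus i}$.
Its fibre through $Y$ consists of $m(S\setminus i)^a/m(S\setminus K)^a$ translates of $Y$, where $m(A)$ is the order of the torsion subgroup of $\Lambda/\langle\chi_e\mid e\in A\rangle$.
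If $b=1$, let $\psi_{K\setminus i}$ be the pullback of the class of a point.
Then
\[ [Y]_K=\pm\frac{m(S\setminus K)^a}{m(S\setminus i)^a}\,\psi_{K\setminus i}. \]
If $b>1$, the class of a point of $G'$ is zero and $H^*(W_K)$ is torsion-free, so $[Y]_K=0$ for $|K|>1$.
Thus \eqref{eq:abelian} recovers, up to orientation conventions, the circuit relations of \cite[Section 5]{BPP24}, without passing to a covering.
Their fractional coefficients are the integral classes $[Y]_K$.

We turn to $b=0$.
Write $G=G'\times\RR/\ZZ$ and keep $X$, $Y_e$ and $V$ as above, with $t_e\in\RR$ a lift of the last coordinate of $g_e$.
Consider the hyperplanes $\chi_e=t_e+k$, $k\in\ZZ$, and attach $Y_e$ to each of them.
The lattice $L=\Hom(\Lambda,\ZZ)$ acts by translations on this cylindrical arrangement, and hence on its algebra $\mathcal{C}$.

\begin{corollary}\label{cor:compact}
The cohomology ring of the complement of a compact abelian arrangement is the hypercohomology ring $\mathbb{H}^*(L;\mathcal{C})$.
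\end{corollary}
\begin{proof}
The complement $\widetilde{M}$ of the cylindrical arrangement is a regular covering, with group $L$, of the complement of the abelian arrangement.
The ring of the latter is therefore $\mathbb{H}^*(L;C^*(\widetilde{M}))$.
The zigzag of Theorem \ref{thm:cochains} is $L$-equivariant.
\end{proof}

\section{Configuration spaces}\label{sec:conf}

Let $B$ be a Hausdorff space.
The space $\conf_n(B\times\RR)$ of $n$ distinct ordered points $(x_i,t_i)$ is the complement of a cylindrical arrangement, with
\[ X=B^n,\quad Y_{ij}=\{x_i=x_j\},\quad V=\RR^n,\quad\ell_{ij}=t_j-t_i\qquad(i<j). \]
The circuits are the cycles of the complete graph, and all are central.
For a cycle $C$ we have $Y_C=Y_{C\setminus f}$, so the arrangement is admissible.

Order the edges $ij$ first by $j$ and then by $i$.
A set of edges is an \emph{increasing forest} if it contains no two edges $ik,jk$ with $i<j<k$.
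These are exactly the sets that are nbc in $E$.
Indeed, $ij$ is active for every forest containing $ik$ and $jk$.
Conversely, a cycle deprived of its least edge still contains the two edges at its largest vertex.

For $S\subseteq E$, let $\overline{S}$ be the set of edges whose ends are joined by a path in $S$.
Then $Y_{\overline{S}}=Y_S$, and every element active for a forest $T$ lies in $\overline{T}$.
Hence $Z_T=Y_T$ if $T$ is increasing, and $Z_T=\emptyset$ otherwise.
By Theorem \ref{thm:VG} there are unique integers $c_S^U$ with
\[ w_S=\sum_Uc_S^U\,w_U, \]
where $U$ runs over the increasing forests contained in $\overline{S}$.

\begin{theorem}\label{thm:conf}
For every Hausdorff space $B$,
\[ H^*(\conf_n(B\times\RR))\cong\bigoplus_{T\text{ increasing forest}}H^*(B^n,B^n\setminus Y_T)\,w_T, \]
with product $(\alpha w_T)(\alpha'w_{T'})=\sum_Uc_{T\cup T'}^U\,(\alpha\smile\alpha')\,w_U$.
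\end{theorem}
\begin{proof}
The decomposition is Corollary \ref{cor:additive}.
The class $\alpha\smile\alpha'$ is supported on $Y_{\overline{T\cup T'}}$, so the product formula follows from the two parts of Lemma \ref{lem:rules}.
\end{proof}

From now on $B$ is an oriented topological manifold without boundary, of dimension $d\geq1$.
Let $\tau\in H^d(B^2,B^2\setminus\Delta)$ be the Thom class of the diagonal.
In an oriented chart, it is the pullback of the generator of $H^d(\RR^d,\RR^d\setminus0)$ under $(x,y)\mapsto y-x$.
Let $\tau_{ij}\in H^d_{Y_{ij}}(B^n)$ be its pullback under $(x_i,x_j)$, and let $\delta_{ij}\in H^d(B^n)$ be the image of $\tau_{ij}$.
Put
\[ \omega_{ij}=[\tau_{ij}\boxtimes w_{ij}],\qquad J_{ij}=\ker\bigl(H^*(B^n)\to H^*(Y_{ij})\bigr). \]

\begin{theorem}\label{thm:manifold}
The ring $H^*(\conf_n(B\times\RR))$ is the graded-commutative $H^*(B^n)$-algebra generated by the classes $\omega_{ij}$, $i<j$, of degree $d$, subject to the relations
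\begin{align}
z\,\omega_{ij}&=0&&\text{for }z\in J_{ij},\label{eq:c1}\\
\omega_{ij}^2-\delta_{ij}\omega_{ij}&=0,\label{eq:c2}\\
\omega_{ij}\omega_{jk}-\omega_{ij}\omega_{ik}-\omega_{ik}\omega_{jk}+\delta_{ij}\omega_{ik}&=0&&\text{for }i<j<k.\label{eq:c3}
\end{align}
\end{theorem}
\begin{proof}
For a forest $T$, the ordered product $\tau_T$ of the $\tau_{ij}$, $ij\in T$, is a Thom class of $Y_T$.
The product $z\tau_T$ depends only on $z|_{Y_T}$, which gives \eqref{eq:c1}.
We have $\tau_{ij}^2=\delta_{ij}\tau_{ij}$ by \ref{P:cup}, and $w_{ij}^2=w_{ij}$.
This gives \eqref{eq:c2}.

For $i<j<k$ we have
\begin{equation}\label{eq:theta}
\tau_{ij}\tau_{jk}=\tau_{ij}\tau_{ik}=\tau_{ik}\tau_{jk}.
\end{equation}
Indeed, all three are Thom classes of $\{x_i=x_j=x_k\}$, and in a chart the three systems of normal coordinates differ by linear maps of determinant one.
Call this class $\theta$.
Its enlargement to $Y_{ik}$ is $\delta_{ij}\tau_{ik}$.
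Applying $\theta\boxtimes-$ to the identity
\[ w_{ij}w_{jk}-w_{ij}w_{ik}-w_{ik}w_{jk}+w_{ik}=0 \]
and using Lemma \ref{lem:rules}, we obtain \eqref{eq:c3}.

Let $A$ be the algebra defined by the presentation.
Relations \eqref{eq:c2} and \eqref{eq:c3} rewrite $\omega_{ik}^2$ and $\omega_{ik}\omega_{jk}$ in terms of monomials with a smaller sum of second indices.
So $A$ is generated as an $H^*(B^n)$-module by the monomials $\omega_T$, with $T$ an increasing forest.

Fix such a $T$.
For $ij\in T$, let $r_{ij}\colon B^n\to B^n$ replace $x_j$ by $x_i$.
Applying these maps in order of increasing $j$, we obtain a retraction $r$ of $B^n$ onto $Y_T$.
Thus $H^*(B^n)\to H^*(Y_T)$ is onto.
Moreover $z-r_{ij}^*z\in J_{ij}$ for every $z$, so by telescoping $z-r^*z\in\sum_{ij\in T}J_{ij}$.
If $z|_{Y_T}=0$, then $r^*z=0$, and $z\omega_T=0$ in $A$ by \eqref{eq:c1}.
We obtain maps
\[ \bigoplus_TH^*(Y_T)\,\omega_T\twoheadrightarrow A\to H^*(\conf_n(B\times\RR)). \]
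The composition is bijective by Theorem \ref{thm:conf} and the Thom isomorphism.
Hence so is the second map.
\end{proof}

Filter the ring by the number of factors $\omega_{ij}$.
The normal form in the proof shows that the associated graded ring $\gr H^*(\conf_n(B\times\RR))$ is presented by \eqref{eq:c1}--\eqref{eq:c3} with the terms containing $\delta_{ij}$ omitted.
This is the ring described by Cohen and Taylor \cite{CT78}.

For $b\geq2$ we apply the theorem to $B'=B\times\RR^{b-1}$.
The diagonal class of $B'$ vanishes, because the identity of $B'\times B'$ is homotopic to a map that misses the diagonal.
So $H^*(\conf_n(B\times\RR^b))$ is isomorphic to its associated graded ring, over any $\KK$.
We now examine $b=1$ for closed manifolds.

\begin{corollary}\label{cor:invariance}
Let $B$ be closed and oriented.
Then $H^*(\conf_n(B\times\RR))$ is isomorphic to the ring of $H^*(B^n)$-valued functions on the linear orders of $\{1,\dots,n\}$ generated by the constants and by the functions $\delta_{ij}w_{ij}$.
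This ring, with its symmetric group action and its cohomology operations, depends only on the homotopy type of $B$.
\end{corollary}
\begin{proof}
Choose a point $v_P$ in each chamber $P$ of the braid arrangement.
The maps $x\mapsto(x,v_P)$ induce a ring homomorphism
\[ H^*(\conf_n(B\times\RR))\to\prod_PH^*(B^n)=H^*(B^n)\otimes_\ZZ H^0(N_E;\ZZ). \]
It is equivariant, commutes with cohomology operations, and sends $[\alpha\boxtimes w_T]$ to $\alpha\otimes w_T$.
By duality, the enlargement $H^*_{Y_T}(B^n)\to H^*(B^n)$ is identified with $H_*(Y_T)\to H_*(B^n)$.
This is injective because $Y_T$ is a retract.
The $w_T$ form a basis, so the homomorphism is injective by Theorem \ref{thm:conf}.
Its image is given by Theorem \ref{thm:manifold}.
Finally, the diagonal class is Poincar\'e dual, up to a fixed sign, to $\Delta_*[B]$.
It is therefore preserved by homotopy equivalences, for compatible orientations.
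\end{proof}

For tori, it is observed in \cite[Section 7]{BPP24} that the natural generators do not identify the ring with its associated graded ring.
No choice of generators over $H^*(B^n)$ does, for any closed connected oriented manifold.

\begin{theorem}\label{thm:nonsplit}
Let $B$ be closed, connected and oriented, let $n\geq3$, and let $\KK$ be a field.
Then $H^*(\conf_n(B\times\RR))$ and $\gr H^*(\conf_n(B\times\RR))$ are not isomorphic as graded $H^*(B^n)$-algebras.
\end{theorem}
\begin{proof}
Let $A$ be one of the two algebras, and let $\varphi\colon A\to H^*(B^n)$ be a homomorphism of graded $H^*(B^n)$-algebras.
Let $\Der(\varphi)$ be the vector space of $H^*(B^n)$-linear maps $\partial\colon A\to H^*(B^n)$ of degree zero such that $\partial(ab)=\partial(a)\varphi(b)+\varphi(a)\partial(b)$.
The set of dimensions of these spaces, as $\varphi$ varies, is an isomorphism invariant of $A$.

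For the graded ring, take $\varphi(\omega_{ij})=0$.
Every assignment $\partial(\omega_{ij})=\mu_{ij}\delta_{ij}$ with $\mu_{ij}\in\KK$ respects the relations.
So $\dim\Der(\varphi)\geq\binom n2$.

Now let $A=H^*(\conf_n(B\times\RR))$ and let $\varphi$ be arbitrary.
Suppose that $s\in H^d(B^n)$ is killed by $J_{ij}$.
The functional $z\mapsto\langle zs,[B^n]\rangle$ on $H^{(n-1)d}(B^n)$ then factors through $H^{(n-1)d}(Y_{ij})\cong\KK$.
By Poincar\'e duality, $s$ is a multiple of $\delta_{ij}$.
Relation \eqref{eq:c1} therefore forces $\varphi(\omega_{ij})=\gamma_{ij}\delta_{ij}$ and $\partial(\omega_{ij})=\mu_{ij}\delta_{ij}$ with $\gamma_{ij},\mu_{ij}\in\KK$, and the $\mu_{ij}$ determine $\partial$.

By \eqref{eq:theta}, the products $\delta_{12}\delta_{23}$, $\delta_{12}\delta_{13}$ and $\delta_{13}\delta_{23}$ are equal.
They are non-zero, being dual to the retract $\{x_1=x_2=x_3\}$.
Put
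\[ F(x,y,z)=xy-xz-yz+z. \]
Applying $\varphi$ and $\partial$ to \eqref{eq:c3}, we find that $\gamma=(\gamma_{12},\gamma_{23},\gamma_{13})$ is a zero of $F$ and that
\[ dF_\gamma(\mu_{12},\mu_{23},\mu_{13})=0. \]
The partial derivatives of $F$ are $y-z$, $x-z$ and $1-x-y$.
Where they all vanish we have $x=y=z$ and $2z=1$, so $4F=1$.
Hence $dF_\gamma\neq0$, and $\dim\Der(\varphi)<\binom n2$ for every $\varphi$.
\end{proof}

\end{document}
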